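\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Sy}{\mathsf{S}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Integral and Modular Presentations of the Descent Algebra]
{On Integral and Modular Presentations of the Descent Algebra of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a presentation of the descent algebra of $\sym{n}$ over an
arbitrary commutative ring. It rests on an integral form of the path
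algebra of the quiver of restricted partition refinement. Modulo branch
and Jacobi relations, and two further families when $2$ is not
invertible, this form is the graded ring of the descent algebra with
respect to the kernel of Solomon's homomorphism. In characteristic zero
this is the presentation conjectured by Bishop and Pfeiffer. We then show
that nothing as small exists in any positive characteristic: there every
presentation of the descent algebra has exponentially many relations, and
the relations of a quiver presentation cannot have bounded length.
\end{abstract}

\maketitle

\section{Introduction}\label{IntroductionSection}
For a composition $I$ of $n$ let $\Xi_I\in\Z\sym{n}$ be the sum of the
permutations whose descents are among the partial sums of $I$.
Solomon \cite{solomon} discovered that these $2^{n-1}$ elements form a
basis of a ring $\Sigma_n$, the {\em descent algebra} of $\sym{n}$.
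Sending $\Xi_I$ to the permutation character $\chi_I$ on the cosets of
the Young subgroup of type $I$ defines a homomorphism $\theta$ of
$\Sigma_n$ onto the ring $R_n$ of virtual characters. For a commutative
ring $k$ and an abelian group $M$ we abbreviate $k\otimes M$ to $kM$.
We put
\[J=\ker\theta\qquad\text{and}\qquad
\gr k\Sigma_n=\bigoplus_{d\ge0}(kJ)^d/(kJ)^{d+1}.\]

Over a field of characteristic zero the ordinary quiver $Q_n$ of
$k\Sigma_n$ has the partitions of $n$ as vertices, with an edge from
$\mu$ to $\lambda$ if merging two unequal parts of $\mu$ gives $\lambda$.
This goes back to Garsia and Reutenauer \cite{gr}; see also
\cite{schocker,saliola}. Pfeiffer \cite{pfeiffer} gave an algorithm that
finds a quiver presentation for any given finite Coxeter group.
Starting from it, Bishop and Pfeiffer \cite{bp} realized $\Q\Sigma_n$ as
a quotient of $\Q Q_n$ by means of forests of binary trees. They found
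{\em branch relations} and {\em Jacobi relations} of length two and
three, conjectured that these generate all relations, and checked this
for $n\le15$.

Less is known for other coefficients. The radical and the simple modules
in characteristic $p$ were found by Atkinson and van Willigenburg
\cite{aw}. Benson and Lim \cite{bl} showed that the cohomology at
sufficiently large primes behaves as in characteristic zero. Erdmann and
Lim \cite{el} determined the representation type in every characteristic.
They calculated quivers and some presentations for small $n$ and
conjectured the quiver in general. In a related setting Steinberg
\cite{steinberg} showed that algebras of bands, among them the face algebra
of which $\Sigma_n^{\mathsf{op}}$ is the ring of invariants, have quiver
presentations defined over $\Z$.

In this article we remove the restriction on the coefficients from the
presentation of $k\Sigma_n$. We regard a character $f$ as the element
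$\sum f(\lambda)\lambda$ of $\Q Q_n$ and write $Y_{ab}$ for the sum of
all edges that merge parts $a$ and $b$. The {\em path ring} $\Pi_n$ is
the subring of $\Q Q_n$ generated by $R_n$ and the $Y_{ab}$. Its defining
relations are given in \S\ref{PathSection}, and the relations named in
the following theorem are listed in \S\ref{RelationsSection}.

\begin{theorem}\label{Graded}
For every commutative ring $k$ the algebra $\gr k\Sigma_n$ is the
quotient of $k\Pi_n$ by the branch relations {\rm(B1)--(B3)}, the Jacobi
relations {\rm(J1)--(J3)}, and the relations {\rm(E1)} and {\rm(E2)}.
The last two can be omitted if $2$ is invertible in $k$.
\end{theorem}

Adding terms of higher degree to the relations gives a presentation of
$k\Sigma_n$ itself (Theorem~\ref{Presentation}), and over any field a
presentation as a quiver with relations (Corollary~\ref{Modular}). The
added terms are specified by expansion in an explicit $\Z$-basis; we have
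no closed formula for their coefficients. If $n!$ is invertible in $k$,
then $k\Pi_n=kQ_n$ and $k\Sigma_n\cong\gr k\Sigma_n$, and we obtain the
conjecture of Bishop and Pfeiffer (Corollary~\ref{Conjecture}).

In characteristic zero, then, $\exp O(\sqrt n)$ relations of length at
most three suffice. The path ring, however, has defining relations of
all lengths. Our second theorem shows that no choice of generators avoids
a large number of relations.

\begin{theorem}\label{Exponential}
For every prime $p$ there is a constant $\beta>1$ such that the following
holds for all sufficiently large $n$. If $k$ is a field of characteristic
$p$, then every presentation of the $k$-algebra $k\Sigma_n$ has at least
$\beta^n$ relations.
\end{theorem}

This is best possible apart from the value of $\beta$, since $n2^{n-1}$
relations always suffice. It also implies that every quiver presentation in
characteristic $p$ involves paths of length at least a constant times
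$n/\log n$ (Corollary~\ref{Length}). Thus the analogue of the conjecture
of Bishop and Pfeiffer fails in every positive characteristic.

The article is arranged as follows. In \S\ref{DerivationSection} we
describe $\gr\Sigma_n$ through derivations of a free Lie ring. We present
the path ring in \S\ref{PathSection} and the Lie ring of derivations in
\S\ref{RelationsSection}, and we combine the two in
\S\ref{ProofSection}. In \S\ref{ChainSection} we construct a large space
of semi-invariant quasisymmetric functions, from which
Theorem~\ref{Exponential} follows in \S\ref{NumberSection}. We close with
examples in \S\ref{ExampleSection}.

\section{Derivations}\label{DerivationSection}
Let $H=\Z\langle S_1,S_2,\ldots\rangle$ be the Hopf algebra of
noncommutative symmetric functions. Here $S_a$ has {\em weight} $a$ and
coproduct $\sum_iS_i\otimes S_{a-i}$, where $S_0=1$. We denote weights by
$|\cdot|$ and weight components by subscripts. For a composition $I$ let
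$S^I=S_{i_1}\cdots S_{i_r}$ and let $\pi_I$ be the convolution product of
the projections onto $H_{i_1},\ldots,H_{i_r}$. By \cite[\S5]{ncsf} the
map $\Xi_I\mapsto S^I$ is an anti-isomorphism of $\Sigma_n$ with $H_n$
under the internal product, which is given by $S^I*G=\pi_I(G)$.

The maps commuting with all left multiplications of a ring are its right
multiplications. We can therefore identify $k\Sigma_n$ with the algebra
of endomorphisms of $kH_n$ that commute with all $\pi_I$. Then
$u\mapsto u(S_n)$ is a bijection $k\Sigma_n\to kH_n$ and
$\Xi_I(S_n)=S^I$.

\begin{lemma}\label{FewGenerators}
The ring $\Sigma_n$ is generated by the $n-1$ elements $\Xi_{(a,n-a)}$.
\end{lemma}

\begin{proof}
The product $S_aS_{n-a}*S^IS_{a+b}$ is $S_aS^IS_b$ plus words whose last
letter has weight greater than $b$. The claim follows by descending
induction on $b$.
\end{proof}

Define $x_a\in\Q H_a$ by $\sum_{a\ge0}S_a=\exp\sum_{a\ge1}x_a$. The $x_a$
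are primitive and generate $\Q H$ freely. So $\Q H$ is the enveloping
algebra of $\Q L$, where $L$ is the free Lie ring on the $x_a$. We write
$L'=[L,L]$, so that $L_a=\Z x_a\oplus L'_a$, and $v_{ab}=[x_a,x_b]$.

A weight-preserving derivation of $L$ extends to a derivation and
coderivation of $\Q H$, and thus defines an element of $\Q\Sigma_n$. For
$P\in L'_c$ let $\xi_P$ be the derivation which sends $x_c$ to $P$ and
kills the other generators, and put $\xi_{ab}=\xi_{v_{ab}}$. The
$\xi_{ab}$ act on Lie monomials as the branch symbols of \cite{bp} act on
trees. The $\xi_P$ with $|P|\le c$ span a Lie ring $\uu_c$, in which
\begin{equation}\label{Bracket}
[\xi_P,\xi_Q]=\xi_{\xi_P(Q)}\quad\text{if $|P|<|Q|$},\qquad
[\xi_P,\xi_Q]=0\quad\text{if $|P|=|Q|$}.
\end{equation}

We identify the vector space $\Q H$ with the symmetric algebra
$\Sy(\Q L)$ by symmetrization, which commutes with derivations of $L$.
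Then $S_a$ becomes the complete symmetric function $h_a$, provided that
$ax_a$ is read as a power sum. We put $\Lambda=\Z[h_1,h_2,\ldots]$. A
product of Lie monomials in $\Sy(\Q L)$ has a {\em degree}, the number of
its brackets, and a {\em type}, the partition formed by the indices of its
letters. A rational class function $f$ on $\sym{n}$ acts on the elements
of type $\lambda$ as the scalar $f(\lambda)$. This operator is a
polynomial in the derivations $x_a\partial/\partial x_a$ and so lies in
$\Q\Sigma_n$. It sends $h_n$ to the Frobenius characteristic $\ch f$.

For a partition $\gamma$ we define $\rho_\gamma:R_n\to R_{n-|\gamma|}$ by
$(\rho_\gamma f)(\nu)=f(\gamma\cup\nu)$, where $R_m=0$ if $m<0$. Under
$\ch$ this is the operator $\prod_i\partial/\partial x_{\gamma_i}$, and
$\partial h_a/\partial x_c=h_{a-c}$. If
$\lambda_1-\lambda_2\ge|\gamma|$, then $\rho_\gamma\chi_\lambda$ is
therefore $\chi_{(\lambda_1-|\gamma|,\lambda_2,\ldots)}$ plus permutation
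characters with a greater largest part. This gives the next lemma.

\begin{lemma}\label{Restriction}
The map $\rho_\gamma$ sends the $\chi_\lambda$ with
$\lambda_1-\lambda_2\ge|\gamma|$ to a basis of $R_{n-|\gamma|}$.
\end{lemma}

Fix a basis of $L'$ consisting of Lie monomials, and order it compatibly
with weight. If $P_1\ge\cdots\ge P_r$ are basis elements and
$\gamma=(|P_1|,\ldots,|P_r|)$, then
\begin{equation}\label{Evaluation}
\xi_{P_1}\cdots\xi_{P_r}f\,(h_n)=P_1\cdots P_r\ch(\rho_\gamma f),
\end{equation}
since $\xi_{P_i}$ kills $P_j$ for $j>i$. The right sides span
$\Sy(\Q L)_n$, so the operators on the left span $\Q\Sigma_n$. They are
homogeneous for the degree. Hence $\Q\Sigma_n$ is a graded algebra, zero
in degrees $n$ and above, and $u\mapsto u(h_n)$ preserves degrees.

Let $F^d$ be the set of elements of $\Sigma_n$ with no component of degree
less than $d$. It is a direct summand of the group $\Sigma_n$. The
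component of $\Xi_I$ of degree zero is $\chi_I$, so $F^1=J$. Taking
components of lowest degree identifies $\bigoplus F^d/F^{d+1}$ with a
graded subring $A_n$ of $\Q\Sigma_n$.

\begin{proposition}\label{Basis}
The elements $\xi_{P_1}\cdots\xi_{P_r}\chi_\lambda$ with $r\ge0$,
$P_1\ge\cdots\ge P_r$ and $\lambda_1-\lambda_2\ge\sum|P_i|$ form a
$\Z$-basis of $A_n$.
\end{proposition}

\begin{proof}
We use the familiar passage from a free algebra to a free Poisson algebra;
compare \cite{kapranov}. Up to terms of higher degree, the product and the
commutator of $\Q H$ are the product and the Poisson bracket of
$\Sy(\Q L)$. Let $\mathcal{P}$ be the Poisson subring generated by the
$h_a$ and write $(\sum h_a)^{-1}=\sum\bar h_a$. Any derivation $\delta$
of $\Sy(\Q L)$ satisfies
\begin{equation}\label{ChainRule}
\delta h_a=\sum_{i=1}^ah_{a-i}\,\delta x_i\qquad\text{and}\qquad
\delta x_a=\sum_{i=1}^a\bar h_{a-i}\,\delta h_i.
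\end{equation}
By the first formula $\Lambda\otimes\Sy(L')$ is closed under the bracket.
By the second, $\mathcal{P}$ contains the $v_{ab}$ and is stable under
bracketing with the $x_a$. So $\mathcal{P}=\Lambda\otimes\Sy(L')$.

Take a Poincar\'e--Birkhoff--Witt basis of $H_n$ consisting of ordered
products of Lie monomials in the $S_a$. The same expressions in the $h_a$
span $\mathcal{P}_n$. As $\mathcal{P}_n$ and $H_n$ have equal rank, these
expressions are independent. They are therefore the lowest components of
the basis elements, and $A_n(h_n)=\mathcal{P}_n$. Now apply
\eqref{Evaluation} and Lemma~\ref{Restriction}.
\end{proof}

Write $(\sum S_a)^{-1}=\sum\bar S_a$. For $a<b$ with $a+b\le n$ we define
$y_{ab}\in J$ by
\begin{equation}\label{Lift}
y_{ab}(S_n)=\sum_{i=1}^a\sum_{j=1}^b
\bar S_{a-i}\bar S_{b-j}\,(S_iS_j-S_jS_i)\,S_{n-a-b}.
\end{equation}
By \eqref{ChainRule} the component of $y_{ab}$ of degree one is $\xi_{ab}$.

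\section{The path ring}\label{PathSection}
We compose paths from left to right. Thus $Y_{ab}\lambda$ is the edge
ending at $\lambda$ that merges $a$ and $b$ if $a+b$ is a part of
$\lambda$, and is zero otherwise. Here $a<b$. We put $Y_{ba}=-Y_{ab}$ and
call $a+b$ the weight of the symbol $Y_{ab}$.

To a word $w$ in these symbols we attach two partitions $\gamma(w)$ and
$\gamma'(w)$, which record the parts that it uses and produces when read
from the right. Both are empty for the empty word. To pass from $w$ to
$Y_{ab}w$ we remove a part $a+b$ from $\gamma'$ if there is one, and adjoin
a part $a+b$ to $\gamma$ if there is none. In both cases we then adjoin
$a$ and $b$ to $\gamma'$. By induction $w\lambda$ is nonzero exactly when
$\lambda=\gamma(w)\cup\nu$ for some $\nu$, and then it is a path from
$\gamma'(w)\cup\nu$ to $\lambda$. Hence for $f,g\in R_n$ we have
\begin{align}
fY_{ab}&=Y_{ab}\,g&&\text{if $\rho_{(a,b)}f=\rho_{(a+b)}g$},\tag{P1}\\
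wf&=0&&\text{if $\rho_{\gamma(w)}f=0$}.\tag{P2}
\end{align}
By Lemma~\ref{Restriction}, (P1) allows us to move all characters to the
right. Different words involve different paths, and $wf$ vanishes only in
the case (P2). We have obtained the following presentation.

\begin{proposition}\label{PathRing}
The ring $\Pi_n$ is generated by the ring $R_n$ and the $Y_{ab}$ of weight
at most $n$, subject to {\rm(P1)} and {\rm(P2)}.
\end{proposition}

\section{The relations}\label{RelationsSection}
A {\em tree} is a formal iterated bracket of letters $x_a$. Adapting a
term from \cite{bp}, we call it {\em aligned} if the two subtrees of every
node have different weights. To an aligned tree $[T,T']$ with
$a=|T|<|T'|=b$ we attach the Lie polynomials
\[Y([T,T'])=\ad Y(T')\,\ad Y(T)\,Y_{ab},\qquad Y([T',T])=-Y([T,T']),\]
where a factor $\ad Y(\cdot)$ is left out if its argument is a letter. We
extend $Y$ linearly. By \eqref{Bracket} the substitution
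$Y_{ab}\mapsto\xi_{ab}$ turns $Y(T)$ into $\xi_T$. For aligned trees
$T=[T_1,T_2]$ and $T'$ of equal weight we put
\[T\triangleright T'=[T_1,[T_2,T']]-[T_2,[T_1,T']].\]
This combination of aligned trees equals $[T,T']$ in $L$.

Our relations are the following Lie polynomials, in which the two indices
of every $Y$ and every $v$ are distinct.
\begin{align}
&[Y_{ij},Y_{ab}]&&i+j\notin\{a,b\},\ a+b\notin\{i,j\}\tag{B1}\\
&[Y_{ij},[Y_{rs},Y_{ab}]]&&a<b=i+j=r+s\tag{B2}\\
&[Y_{ib},[Y_{rs},Y_{ab}]]&&i\le a<b=r+s\tag{B3}\\
&Y\bigl([v_{ij},x_b]+[v_{jb},x_i]+[v_{bi},x_j]\bigr)
 &&i<j<b,\ b\ne i+j\tag{J1}\\
&Y\bigl([v_{ij}\triangleright x_a,x_b]-[v_{ij},v_{ab}]
 +[x_a,[v_{ij},x_b]]\bigr)&&b<a=i+j\tag{J2}\\
&Y(v_{ij}\triangleright v_{ab}+v_{ab}\triangleright v_{ij})
 &&i+j=a+b\tag{J3}\\
&[Y_{ij},[[Y_{rs},Y_{ij}],Y_{ab}]]&&a<b=i+j,\ i<j=r+s\tag{E1}\\
&Y(T\triangleright T)&&\text{$T$ aligned, not a letter}\tag{E2}
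\end{align}
All of them vanish under $Y_{ab}\mapsto\xi_{ab}$, by \eqref{Bracket} and
the identities of a Lie ring. For the rest of this section we extend
scalars to $k$ without changing notation.

\begin{lemma}\label{Generation}\leavevmode
\begin{enumerate}
\item The $\uu_{c-1}$-module $L'_c$ has a filtration by submodules $N_a$
with $0\le a<c/2$ such that $Q\mapsto[x_a,Q]$ is a surjective homomorphism
$L_{c-a}\to N_a/N_{a-1}$. Hence $L'_c$ is spanned by aligned trees and
generated by the $v_{ab}$ of weight $c$.
\item Over $\uu_b$ the module $L_a\otimes L_b$ with $a<b$ is generated by
$x_a\otimes x_b$, while $L_b\otimes L_b$ is generated by $x_b\otimes x_b$
and the $x_b\otimes v_{rs}$ with $r+s=b$.
\item Over $\uu_{c-1}$ the module $L'_c\otimes L_b$ with $b<c$ is generated
by its elements of the forms $v_{ij}\otimes x_b$ and $v_{ib}\otimes v_{rs}$
with $i<b=r+s$.
\item Over $\uu_{c-1}$ the module $L'_c\otimes L'_c$ is generated by its
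elements of the forms $v_{ij}\otimes v_{ab}$ and
$v_{ab}\otimes\xi_{rs}v_{ab}$ with $a<b=r+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_a=\sum_{i\le a}[L_i,L_{c-i}]$. The Jacobi identity gives
$[L'_a,L_{c-a}]\subseteq N_{a-1}$. If $c=2a$, this implies $N_a=N_{a-1}$.
Since $\uu_{c-1}x_a\subseteq L'_a$, we obtain (1).

For $a<b$ we reach all of $L_a\otimes L_b$ by substituting first for $x_a$
and then for $x_b$. By (1) the $x_b\otimes v_{rs}$ generate
$x_b\otimes L'_b$ over $\uu_{b-1}$. For $P,Q\in L'_b$ we then have
$P\otimes Q=\xi_P(x_b\otimes Q)$ and
$P\otimes x_b=\xi_P(x_b\otimes x_b)-x_b\otimes P$. This proves (2). For (3)
and (4) we filter the factors $L'_c$ as in (1) and apply (2) to the
successive quotients.
\end{proof}

In particular $\uu_c$ is generated by the $\xi_{ab}$ of weight at most $c$.

\begin{proposition}\label{LiePresentation}
The Lie $k$-algebra $\uu_c$ is presented by the $Y_{ab}$ of weight at most
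$c$ and those of the relations above that involve only these symbols. If
$2$ is invertible in $k$, then {\rm(E1)} and {\rm(E2)} can be omitted.
\end{proposition}

\begin{proof}
Let $\mathfrak{f}$ be the Lie algebra so presented. By induction on $c$
its symbols of weight less than $c$ generate a copy of $\uu=\uu_{c-1}$.
Let $V\subseteq\mathfrak{f}$ be the $\uu$-submodule generated by the
symbols of weight $c$. It maps onto $L'_c$. We construct an inverse of
this map in three steps, and show in a fourth that $V$ is abelian.

{\em Step 1.} Let $U$ be the enveloping algebra of $L$ and $U^+$ its
augmentation ideal. Let $W$ be the component of weight $c$ of
$U^+\otimes_UL_{>c/2}$, where $U$ acts on the ideal $L_{>c/2}$ by the
adjoint action. Then $W$ is a $\uu$-module in which
\begin{equation}\label{Balanced}
[P,P']\otimes Q=P\otimes[P',Q]-P'\otimes[P,Q].
\end{equation}
Since $U^+$ is a free right $U$-module on the $x_a$, the module $W$ is the
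direct sum of the spaces $x_a\otimes L_b$ with $a<b$ and $a+b=c$. We claim
that there is a homomorphism $\psi:W\to V$ with
$\psi(x_a\otimes x_b)=Y_{ab}$.

Let $\tilde V$ be the $\uu$-module generated by the symbols of weight $c$
subject to the following relations: the instances of (B1)--(B3), and of
(E1) if it is imposed, containing exactly one symbol of weight $c$, and
the instances of (J1) with $i+j+b=c$ and $b>c/2$. Then $\tilde V$ maps to
$V$. It also maps to $W$ by $Y_{ab}\mapsto x_a\otimes x_b$. Indeed, (J1)
becomes \eqref{Balanced}, and in each of the other relations the last
derivation is applied to a tensor not containing its letter. It is enough
to show that $\tilde V\to W$ is bijective.

Let $\tilde V_a$ be generated by the $Y_{i,c-i}$ with $i\le a$. Fix $a<b$
with $a+b=c$ and let $y$ be the image of $Y_{ab}$ in
$\tilde V_a/\tilde V_{a-1}$. Then $\xi_{ij}y=0$ unless $i+j=b$. This
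follows from (J1) if $i+j=a$ and from (B1) otherwise. In particular
$\uu_{b-1}y=0$. So $PQ\mapsto\xi_P\xi_Qy$ is a $\uu_{b-1}$-linear map on
$\Sy^2L'_b$. It vanishes by Lemma~\ref{Generation}(4), (B2) and (E1). If
$2$ is invertible, then (E1) is not needed, because
$v\cdot\xi v=\frac12\xi(v^2)$.

It follows that the map $\eta$ on $L_b$ given by $\eta(x_b)=y$ and
$\eta(Q)=\xi_Qy$ for $Q\in L'_b$ is $\uu_b$-linear. Suppose that it is
$\uu_{e-1}$-linear, where $b<e<c$. Then so is the map
$P\otimes Q\mapsto\xi_P\eta(Q)$ on $L'_e\otimes L_b$. This map vanishes by
Lemma~\ref{Generation}(3), (B1) and (B3), so $\eta$ is $\uu_e$-linear.
Thus $\eta$ is $\uu$-linear, and hence maps onto
$\tilde V_a/\tilde V_{a-1}$. Consequently $\tilde V$ is spanned by the
$Y_{ab}$ and the $\xi_QY_{ab}$, with $Q$ in a basis of $L'_b$. These map to
a basis of $W$, which proves the claim.

{\em Step 2.} We define a homomorphism
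$\phi:(\bigwedge^2L)_c\to V$. If $|P|<|Q|$, we put
$\phi(P\wedge Q)=\psi(P\otimes Q)$. Then
\begin{equation}\label{PhiTree}
\phi(T\wedge T')=Y([T,T'])
\end{equation}
whenever $[T,T']$ is aligned. If $c=2e$, the summand $\bigwedge^2L_e$
remains. As $L'\subseteq(U^+)^2\cong U^+\otimes_UU^+$, the rule
$uu'\otimes Q\mapsto\psi(u\otimes u'Q)$ defines a homomorphism
$\mu:L'_e\otimes L_e\to V$. It satisfies
\begin{equation}\label{Middle}
\mu([P,P']\otimes Q)=\psi(P\otimes[P',Q]-P'\otimes[P,Q]),
\end{equation}
so that $\mu(T\otimes T')=Y(T\triangleright T')$ for aligned trees.

We have $\mu(v_{ab}\otimes v_{ab})=0$, by (J3) if $2$ is invertible and by
(E2) otherwise. Now consider the homomorphism
$P\otimes Q\mapsto\mu(P\otimes Q+Q\otimes P)$ on $L'_e\otimes L'_e$. It
kills $v_{ij}\otimes v_{ab}$ by (J3) and sends
$v_{ab}\otimes\xi_{rs}v_{ab}$ to $\xi_{rs}\mu(v_{ab}\otimes v_{ab})=0$. So
it is zero by Lemma~\ref{Generation}(4). It follows that
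$\mu(P\otimes P)=0$ for all $P\in L'_e$. This is immediate if $2$ is
invertible, and otherwise follows from (E2) and
Lemma~\ref{Generation}(1). Since $\bigwedge^2L_e$ is the quotient of
$L'_e\otimes L_e$ by the span of these squares, $\mu$ induces the
remaining component of $\phi$.

{\em Step 3.} Let $\partial$ be the Chevalley--Eilenberg differential of
$L$, normalized so that
$\partial(P\wedge Q\wedge Q')=[P,Q]\wedge Q'+[Q,Q']\wedge P+[Q',P]\wedge Q$.
The second homology of a free Lie algebra vanishes, so
$L'=\bigwedge^2L/\partial\bigwedge^3L$. We show that $\phi\partial=0$.

Let $Z_i$ be the submodule spanned by the $\partial(P\wedge Q\wedge Q')$
of weight $c$ with $|P|\le i$. Suppose that $P=[P_1,P_2]$ has weight $i$.
Then $\partial\partial(P_1\wedge P_2\wedge Q\wedge Q')=0$ shows that
$\partial(P\wedge Q\wedge Q')\in Z_{i-1}$, since each of the five other
terms has $P_1$ or $P_2$ as a factor. Therefore
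$Q\wedge Q'\mapsto\partial(x_i\wedge Q\wedge Q')$ is a surjective
homomorphism $(\bigwedge^2L_{>i})_{c-i}\to Z_i/Z_{i-1}$. By
Lemma~\ref{Generation}(2) the image of $\partial$ in weight $c$ is thus
generated by the elements
\[\partial(x_i\wedge x_j\wedge x_b)\quad(i<j<b)\qquad\text{and}\qquad
\partial(v_{ij}\wedge x_a\wedge x_b)\quad(b<a=i+j).\]
The map $\phi$ kills the first by \eqref{Middle} if $b=i+j$, and by
\eqref{PhiTree} and (J1) otherwise. It kills the second by
\eqref{PhiTree} and (J2). So $\phi$ induces a homomorphism $L'_c\to V$
with $v_{ab}\mapsto Y_{ab}$. This is inverse to $V\to L'_c$, as one sees
on generators.

{\em Step 4.} The bracket $V\otimes V\to\mathfrak{f}$ is $\uu$-linear. It
kills the generators in Lemma~\ref{Generation}(4) by (B1) and by (B3) with
$i=a$. Hence $V$ is abelian and $\mathfrak{f}=\uu+V$, which maps
bijectively to $\uu_c$.
\end{proof}

\section{Proof of the presentation}\label{ProofSection}
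We write each basis element $P$ of $L'$ as an integral combination of
aligned trees of the same type, and use this expression to define $Y(P)$.
The {\em standard monomials} are the products
$Y(P_1)\cdots Y(P_r)\chi_\lambda$ indexed as in Proposition~\ref{Basis}.

\begin{proof}[Proof of Theorem~\ref{Graded}]
The operator $\xi_{ab}$ changes type $\nu\cup(a+b)$ into type
$\nu\cup(a,b)$, and it kills the types with no part $a+b$. So there is a
graded homomorphism $\Q Q_n\to\Q\Sigma_n$ that fixes class functions and
sends $Y_{ab}$ to $\xi_{ab}$. By Proposition~\ref{Basis} it maps $\Pi_n$
onto $A_n$ and the standard monomials to a basis. In particular $A_n$ is
generated in degrees zero and one. Thus $F^d=J^d+F^{d+1}$, and $F^d=J^d$
by descending induction. As the $F^d$ are direct summands, we get
$\gr k\Sigma_n=kA_n$.

It remains to see that the standard monomials span $k\Pi_n$ modulo the
relations. By (P1), Proposition~\ref{LiePresentation} and the
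Poincar\'e--Birkhoff--Witt theorem, the quotient is spanned by the products
$Y(P_1)\cdots Y(P_r)f$ with $P_1\ge\cdots\ge P_r$ and $f\in R_n$. Put
$\gamma=(|P_1|,\ldots,|P_r|)$. Each word of $Y(P_i)$ contains one symbol of
weight $|P_i|$, and its other symbols have smaller weight. In a word $w$
of the product, no symbol to the right of this one produces a part
$|P_i|$. Hence $\gamma(w)$ contains $\gamma$, with multiplicities. By (P2)
the product depends only on $\rho_\gamma f$, and
Lemma~\ref{Restriction} finishes the proof.
\end{proof}

We now pass to $k\Sigma_n$. Let $\mathcal{F}$ be the free $k$-algebra on
symbols $\chi_\lambda$ of degree zero, one for each partition of $n$, and
symbols $Y_{ab}$ of degree one, where $a<b$ and $a+b\le n$. Define
$\epsilon:\mathcal{F}\to k\Sigma_n$ by $\chi_\lambda\mapsto\Xi_\lambda$ and
$Y_{ab}\mapsto y_{ab}$, with $y_{ab}$ as in \eqref{Lift}. By
Proposition~\ref{Basis} the images of the standard monomials of degree at
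least $d$ form a basis of $(kJ)^d$.

Let $\mathcal{R}\subseteq\mathcal{F}$ consist of $\chi_{(n)}-1$, the Mackey
relations expressing each $\chi_\lambda\chi_\mu$ in terms of permutation
characters, (P1), (P2), and the relations of Theorem~\ref{Graded}. If
$z\in\mathcal{R}$ has degree $d$, then $\epsilon(z)\in(kJ)^{d+1}$. So
$\epsilon(z)=\epsilon(z^+)$ for a unique combination $z^+$ of standard
monomials of degree greater than $d$. Its coefficients are the images of
integers that do not depend on $k$.

\begin{theorem}\label{Presentation}
For every commutative ring $k$ the algebra $k\Sigma_n$ is the quotient of
$\mathcal{F}$ by the monomials of degree $n$ and the elements $z-z^+$ with
$z\in\mathcal{R}$.
\end{theorem}

\begin{proof}
These elements lie in $\ker\epsilon$. By Theorem~\ref{Graded} and
Proposition~\ref{PathRing}, an element of degree $d$ is a combination of
standard monomials and of products $uzu'$ of degree $d$ with
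$z\in\mathcal{R}$. In the quotient we may replace $uzu'$ by $uz^+u'$, whose
terms have higher degree. By descending induction on $d$ the standard
monomials span the quotient, and $\epsilon$ sends them to a basis.
\end{proof}

\begin{corollary}\label{Conjecture}
If $n!$ is invertible in $k$, then $k\Sigma_n$ is the quotient of $kQ_n$ by
{\rm(B1)--(B3)} and {\rm(J1)--(J3)}. In particular the conjecture of
\cite{bp} holds.
\end{corollary}

\begin{proof}
After inverting $n!$ the ring $R_n$ contains every vertex, so $\Pi_n$
becomes the path algebra. Moreover $H_n$ and $\mathcal{P}_n$ both become
$\Sy(L)_n$, so $\Sigma_n$ becomes $A_n$. This gives the first statement.

In the notation of \cite{bp}, applying the branch symbol with entries
$a,b$ to a path is left multiplication by $Y_{ab}$. Then (B1) is the
quadratic branch relation. Modulo (B1) and up to sign, (B2) and (B3) are
cubic branch relations of the first and second kind. If the aligned tree
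$T$ has its lighter subtrees on the left, then the map
$\mathsf{E}\circ\iota$ of \cite{bp} sends $Y(T)\lambda$, for
$\lambda=(|T|)\cup\nu$, to the class sum of the forest $T\nu$. So the
products of (J1)--(J3) with vertices are Jacobi relations of \cite{bp}, up
to sign. The conjectured ideal therefore contains ours. It lies in the
ideal of all relations, which has codimension $2^{n-1}$, as ours does.
\end{proof}

Now let $k$ be a field of characteristic $p$. For a partition $\lambda$ let
$\lambda^\circ$ be obtained by replacing each part $p^id$ with $p\nmid d$
by $p^i$ parts $d$. This is the cycle type of the $p$-regular part of a
permutation of type $\lambda$. The algebra $kR_n$ is a product of local
algebras with residue field $k$, one for each $\lambda=\lambda^\circ$. Let
$\mathfrak{m}_\lambda$ be their maximal ideals. We define a quiver $Q_{n,p}$
with these partitions as vertices. It has
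$\dim\mathfrak{m}_\lambda/\mathfrak{m}_\lambda^2$ loops at $\lambda$, and an
edge of kind $(a,b)$ from $\nu\cup(a,b)^\circ$ to $\nu\cup(a+b)^\circ$ for
all $a<b$ and all partitions $\nu=\nu^\circ$ of $n-a-b$. The latter edges
are not loops, because a sum of two distinct powers of $p$ is not a power
of $p$. We give them degree one and give the loops degree zero. We let the
loops stand for minimal generators of the $\mathfrak{m}_\lambda$, write
each $\chi_\lambda$ in terms of vertices and loops, and read $Y_{ab}$ as
the sum of the edges of kind $(a,b)$.

\begin{corollary}\label{Modular}
The algebra $\gr k\Sigma_n$ is the quotient of $kQ_{n,p}$ by the relations
among the loops that hold in $kR_n$, together with {\rm(P1)}, {\rm(P2)} and
the relations of Theorem~\ref{Graded}. The ordinary quiver of $k\Sigma_n$
is $Q_{n,p}$. Lift its vertices to orthogonal idempotents, and its edges to
the corresponding components of $k\Sigma_n$ or $kJ$ according to their
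degree. Then the paths of degree $n$ and the elements $z-z^+$, formed from
the relations above with respect to this lift, generate the ideal of
relations of $k\Sigma_n$.
\end{corollary}

\begin{proof}
The first statement restates Theorem~\ref{Graded}, since every edge of
degree one is the product of some $Y_{ab}$ with a vertex. Write $J$ for
$kJ$ and $N$ for the radical of $k\Sigma_n$. By \eqref{Evaluation} the
bimodule $J/J^2$ is the direct sum over $a<b$ of the $kR_{n-a-b}$, on which
$kR_n$ acts through the surjections $\rho_{(a,b)}$ and $\rho_{(a+b)}$. So
the edges of degree one give a basis of $J/(NJ+JN)$. Let $e\ne e'$ be two of
the lifted idempotents. Then $eJe\subseteq N^2$, so the loops give a basis
of $e(N/N^2)e$. Since $kR_n$ is commutative, all off-diagonal components of
$k\Sigma_n$ lie in $J$. Hence $eNe'=eJe'$ and $eN^2e'=e(NJ+JN)e'$. This
identifies the quiver. The last statement is proved as
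Theorem~\ref{Presentation} was.
\end{proof}

\section{Chains and semi-invariants}\label{ChainSection}
In this section $k$ is algebraically closed of characteristic $p$, and
implied constants depend only on $p$. The graded dual of $kH$ is the
algebra $\mathcal{Q}$ of quasisymmetric functions, with the monomial basis
$M_I$ dual to the $S^I$ \cite{mr}. We use Hazewinkel's theorem
\cite{hazewinkel} that the quasisymmetric functions over $\Z$, and hence
over $k$, form a polynomial ring on homogeneous generators.

Let $G$ be the monoid of weight-preserving Hopf algebra endomorphisms of
$kH$; compare the transformations of alphabets in \cite{klt}. The formula
$g(S_a)=\sum_{|I|=a}M_I(g)S^I$ identifies $G$ with the set of algebra
homomorphisms $\mathcal{Q}\to k$. So $G$ is an affine space, of infinite
dimension, with coordinate ring $\mathcal{Q}$. Each $g\in G$ commutes with
the $\pi_I$ and restricts to an element $g_n\in k\Sigma_n$. If we regard
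$F\in\mathcal{Q}_n$ as a linear form on $k\Sigma_n\cong kH_n$, then
$F(g_n)=F(g)$. In particular the $g_n$ span $k\Sigma_n$.

The power sums $M_a$ satisfy $M_a(gg')=M_a(g)M_a(g')$ and $M_{pa}=M_a^p$.
Let $D\subseteq G$ be the hyperplane $M_1=0$, so that $GDG\subseteq D$. If
$a$ is a power of $p$, then $M_a$ vanishes on $D$. If $a=p^id$ with $d>1$
prime to $p$, it does not, as we see by evaluating quasisymmetric functions
at the $d$th roots of unity.

Let $t$ be a large integer, put $e=p^2(p+1)$, and let $c$ be the least
power of $p$ greater than $2(et+1+p)$. Then $c=O(t)$. We put
\[\Omega=\{0,c\}\cup\{ei+1,\ ei+1+p\;:\;1\le i\le t\}.\]
A {\em step} is a pair $\sigma=(u,u')$ in $\Omega$ with $u<u'$, and its
weight is $|\sigma|=u'-u$. The $t$ steps of weight $p$ are {\em short}. The
steps that are neither short nor equal to $(0,c)$ are {\em ordinary}. The
weight of an ordinary step is not a power of $p$. Indeed, it is greater
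than one and prime to $p$ if the step contains $0$ or $c$, and otherwise it
has the form $ej$ or $ej\pm p$ with $j\ge1$.

A {\em chain} is a sequence of steps, each starting where the previous one
ends. We write $M_I$ for the function indexed by the weights of the steps
of a chain $I$. Let $V_\sigma$ be the vector space whose basis is the set
of chains with the same ends as $\sigma$. Let $V\subseteq V_{(0,c)}$ be
spanned by the chains with at least two steps, and put $Z=\dim V=4^t-1$.

A choice of an element of $V_\sigma$ for every step $\sigma$ defines a
{\em substitution}, which acts on a chain by replacing each step with the
chosen element and expanding. Every $g\in G$ defines a substitution by
$g(\sigma)=\sum_IM_I(g)I$, the sum being over the chains in $V_\sigma$.
This respects composition, because the words in $g(S^I)$ refine $I$.

Let $m\in D$. Then $m$ kills the short steps and sends the step $(0,c)$ to
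an element $y(m)$ of $V$. Let $\tilde m$ be the substitution that agrees
with $m$ on ordinary steps and fixes the others. It is invertible on the
dense subset $D^\circ$ of $D$ where $M_{|\sigma|}\ne0$ for all ordinary
$\sigma$. For $m\in D^\circ$ we put
\[z(m)=\tilde m^{-1}y(m)\in V.\]

\begin{lemma}\label{Covariant}
The map $z:D^\circ\to V$ is surjective. If $g\in G$ satisfies $M_a(g)\ne0$
for all $a\le c$, then $z(gm)=\tau z(m)$, where $\tau$ multiplies each
short step by $M_p(g)$ and fixes the other steps.
\end{lemma}

\begin{proof}
On $V$ we have $g\tilde m=\widetilde{gm}\,\tau$, as one checks on short and
on ordinary steps. Together with $y(gm)=gy(m)$ this gives the second
statement.

For the first, project $kH_c$ onto $V_{(0,c)}$ by killing the words with a
partial sum outside $\Omega$. A chain in $V$ corresponds with a word $wS_b$
in which $b>c/2$ is prime to $p$. The power sum $\Psi_b\in H_b$ of
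\cite{ncsf} is primitive and equals $bS_b$ plus longer words. Since $H$ is
cocommutative, the element $\sum w_{(1)}\Psi_b\,\mathsf{a}(w_{(2)})$ is
also primitive, where $\mathsf{a}$ is the antipode. Its terms with
$|w_{(2)}|>0$ end in a letter of weight less than $c/2$ and so project to
zero. Its projection is thus $b$ times the given chain plus longer chains.
Hence every element of $V$ is the projection of a primitive element
$P\in kH_c$.

Given $m\in D^\circ$, replace $m(S_c)$ by $m(S_c)+P$ and keep $m(S_a)$ for
$a<c$. The resulting functional on $\mathcal{Q}_{\le c}$ is multiplicative
in weights up to $c$. It extends to a point of $D^\circ$, as $\mathcal{Q}$
is a polynomial ring. This change leaves $\tilde m$ fixed and moves $y(m)$
by an arbitrary vector.
\end{proof}

The coordinates of $z$ are thus independent rational semi-invariants.
Clearing their denominators one at a time would raise the weight too much
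for our purpose. We look instead for forms in $z$ whose poles have low
order.

For an ordinary step $\sigma$ the chains in $V$ through both ends of
$\sigma$ span a subspace $C_\sigma\otimes V_\sigma$, where $C_\sigma$
records the part of the chain outside $\sigma$. We put
\[a_\sigma=\dim C_\sigma,\quad b_\sigma=\dim V_\sigma,\quad
r=\lfloor(7/2)^t\rfloor,\quad
q_\sigma=\left\lceil100\left(r/a_\sigma+r/b_\sigma+\sqrt r\right)\right\rceil.\]
Let $\Phi$ be the space of forms $f$ of degree $r$ on $V$ such that
$f(v+\zeta\,u\otimes u')$ has degree less than $q_\sigma$ in $\zeta$ for all
ordinary $\sigma$ and all $v\in V$, $u\in C_\sigma$ and $u'\in V_\sigma$. We
also put $\Gamma=\prod_\sigma M_{|\sigma|}^{q_\sigma}$, the product being
over the ordinary steps.

\begin{lemma}\label{Regular}
If $f\in\Phi$, then $\Gamma(m)f(z(m))$ is a polynomial in the $M_I(m)$,
where $I$ ranges over the chains.
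\end{lemma}

\begin{proof}
Treat the coefficients of the different chains in $y(m)$ and in the
$m(\sigma)$ as independent variables, and let $d_\sigma$ be the coefficient
of $\sigma$ in $m(\sigma)$. Let $s_\sigma$ be the substitution that replaces
$\sigma$ by $m(\sigma)$ and fixes the other steps. Then $\tilde m$ is the
product of the $s_\sigma$ over the ordinary steps, those of smaller weight
being applied first. The inverse of $s_\sigma$ replaces $\sigma$ by
$d_\sigma^{-1}$ times an element of $V_\sigma$ not involving $d_\sigma$.

A chain contains $\sigma$ at most once, and every substitution preserves
the set of pure tensors in $C_\sigma\otimes V_\sigma$. Hence
$z(m)=v+d_\sigma^{-1}u\otimes u'$, where $v,u,u'$ do not involve
$d_\sigma$. So $f(z(m))$ is a Laurent polynomial in the $d_\sigma$, with
coefficients polynomial in the other variables, in which each $d_\sigma$
has exponent greater than $-q_\sigma$.
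\end{proof}

\begin{lemma}\label{Count}
The weight of $\Gamma$ is $O(rt)$, and $\dim\Phi\ge\frac12(Z/r)^r$ for
large $t$.
\end{lemma}

\begin{proof}
Number the points of $\Omega$ from $0$ to $2t+1$. The step from point $i$
to point $j$ has
\[a_\sigma=2^{\max(i-1,0)+\max(2t-j,0)}\qquad\text{and}\qquad
b_\sigma=2^{j-i-1}.\]
Its weight is always $O(t)$, and is $O(j-i)$ if $j\le2t$. Summing geometric
series gives $\sum|\sigma|/a_\sigma=O(t)$ and $\sum|\sigma|/b_\sigma=O(t)$.
So $\sum|\sigma|q_\sigma=O(rt+t^3\sqrt r)=O(rt)$.

Let $N(a,q)=\binom{a+q-1}{q}$ be the dimension of the space of forms of
degree $q$ in $a$ variables. For $q_\sigma\le q\le r$ the coefficient of
$\zeta^q$ in $f(v+\zeta\,u\otimes u')$ has degrees $r-q,q,q$ in $v,u,u'$.
Its vanishing imposes at most $N(Z,r-q)N(a_\sigma,q)N(b_\sigma,q)$ linear
conditions on $f$. Now
\[N(Z,r-q)\le(r/Z)^qN(Z,r),\qquad N(a,q)\le\bigl(3(1+a/q)\bigr)^q,\qquad
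a_\sigma b_\sigma\le Z.\]
Since $r/Z\to0$, the number of conditions divided by $N(Z,r)$ is at most
\[\left(9\left(\frac rZ+\frac r{a_\sigma q}+\frac r{b_\sigma q}
+\frac r{q^2}\right)\right)^q\le2^{-q}\]
for large $t$. The sum of these bounds over all $\sigma$ and $q$ is at most
$(2t+2)^22^{1-100\sqrt r}\le\frac12$. Finally $N(Z,r)\ge(Z/r)^r$.
\end{proof}

\section{The number of relations}\label{NumberSection}
\begin{proof}[Proof of Theorem~\ref{Exponential}]
Presentations survive extension of scalars, so we take $k$ to be
algebraically closed. The transpose of multiplication by $M_1$ is a
surjection $k\Sigma_{n+1}\to k\Sigma_n$. It sends $g_{n+1}$ to $M_1(g)g_n$
and is therefore a homomorphism of algebras. It is the map of Bergeron,
Garsia and Reutenauer \cite{bgr}, used in characteristic $p$ in \cite{el}.
Its kernel $K$ is dual to $\mathcal{Q}_{n+1}/M_1\mathcal{Q}_n$, the space of
polynomial functions of weight $n+1$ on $D$, and is spanned by the
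$m_{n+1}$ with $m\in D$.

Suppose that $k\Sigma_n$ has a presentation with $s$ relations, and lift
the generators to $k\Sigma_{n+1}$. Each relation gives an element of $K$.
Each of the $n$ generators of $k\Sigma_{n+1}$ in Lemma~\ref{FewGenerators}
differs from a polynomial in the lifts by an element of $K$. The quotient
of $k\Sigma_{n+1}$ by these elements $\kappa_1,\ldots,\kappa_{s+n}$ is a
quotient of $k\Sigma_n$. So they generate the ideal $K$.

Grade the forms on $V$ by the total number of short steps. The subspace
$\Phi$ is graded, since it is stable under scaling the short steps. So it
has a component $\Phi_j$ with $0\le j\le rt$ and
$\dim\Phi_j\ge\dim\Phi/(rt+1)$. By Lemma~\ref{Count} the weight of
$M_p^j\Gamma$ is at most $Crt$ for some constant $C$. We choose $t$ maximal
with $Crt\le n-7$. Then $n=O(rt)$ and $t=O(\log n)$. Every integer at least
$8$ is a sum of members of $\{2,3,5\}\setminus\{p\}$. So there is a product
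$\Gamma_0$ of power sums, not identically zero on $D$, such that
$\Gamma_1=\Gamma_0M_p^j\Gamma$ has weight $n+1$.

Let $E$ be the space of functions $F(m)=\Gamma_0(m)\Gamma(m)f(z(m))$ with
$f\in\Phi_j$. By Lemma~\ref{Regular} they are polynomial functions on $D$.
By Lemma~\ref{Covariant} we have $\dim E=\dim\Phi_j$ and
\begin{equation}\label{SemiInvariant}
F(gm)=\Gamma_1(g)F(m).
\end{equation}
This holds on a dense set, and hence for all $g\in G$ and $m\in D$. Taking
for $g$ the maps $S_a\mapsto\zeta^aS_a$ shows that $F$ has weight $n+1$.
Thus $E$ is a space of linear forms on $K$.

Next we multiply on the other side. By Lemma~\ref{Regular} the value
$F(mg)$ is $\Gamma_0(m)\Gamma_0(g)$ times a polynomial in the coefficients
of the $m(g(\sigma))$. As $m$ kills the short steps, these depend on $g$
only through the $M_I(g)$ for chains $I$ without short steps. Such a chain
contains at most one point of each pair $\{ei+1,ei+1+p\}$, so there are at
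most $4\cdot3^t$ of them. Therefore the linear forms $u\mapsto F(\kappa u)$
on $k\Sigma_{n+1}$, for $F\in E$ and $\kappa\in K$, all lie in one space
$E'$ of dimension at most $(n+2)^{4\cdot3^t}$.

If $F(\kappa_iu)=0$ for all $i$ and $u$, then $F(u'\kappa_iu)=0$ for all
$u'$ by \eqref{SemiInvariant}, so $F=0$. Thus $E$ embeds in $(E')^{s+n}$,
and
\[s+n\ge\frac{(Z/r)^r}{2(rt+1)(n+2)^{4\cdot3^t}}.\]
For large $t$ the logarithm of the numerator is at least $rt/8$. That of
the denominator is $O(t3^t)=o(rt)$. Since $n=O(rt)$, the theorem follows.
\end{proof}

Reduction modulo a prime shows that the ring $\Sigma_n$ also needs
exponentially many relations. For an upper bound over a field, take a
basis of $k\Sigma_n$ that contains $1$ and consists of words in the
generators of Lemma~\ref{FewGenerators}. Expanding the product of each
basis element with each generator gives a presentation with at most
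$n2^{n-1}$ relations.

\begin{corollary}\label{Length}
For every prime $p$ there is a constant $\alpha>0$ such that the following
holds for large $n$. In no presentation of $k\Sigma_n$ on its ordinary
quiver, over a field $k$ of characteristic $p$, is the ideal of relations
generated by combinations of paths of length at most $\alpha n/\log n$.
\end{corollary}

\begin{proof}
The quiver $Q_{n,p}$ has $\exp O(\sqrt n)$ vertices. By
Lemma~\ref{FewGenerators} each has fewer than $n$ loops, and so at most
$n^2$ edges end at it. The path algebra has a presentation with
$\exp O(\sqrt n)$ relations, and the paths of length at most $l$ span a
space of dimension at most $n^{2l}\exp O(\sqrt n)$. Now apply
Theorem~\ref{Exponential}.
\end{proof}

\section{Examples}\label{ExampleSection}
For $n=4$ the standard monomials are the five $\chi_\lambda$ together with
$Y_{12}$, $Y_{13}$ and $[Y_{12},Y_{13}]$. From \eqref{Lift} and $J^3=0$ we
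find
\begin{gather*}
y_{12}=\Xi_{121}-\Xi_{211},\qquad
y_{13}=\Xi_{13}-\Xi_{31}-\Xi_{112}+\Xi_{121},\\
[y_{12},y_{13}]=\Xi_{112}-2\,\Xi_{121}+\Xi_{211}.
\end{gather*}
In $R_4$ the product of $\chi_{22}$ and $\chi_{31}$ is $2\chi_{211}$, while
in $\Sigma_4$ we have $\Xi_{22}\Xi_{31}=\Xi_{211}+\Xi_{121}$ and
$\Xi_{31}\Xi_{22}=\Xi_{211}+\Xi_{112}$. The corresponding relations of
Theorem~\ref{Presentation} are therefore
\[\chi_{22}\chi_{31}=2\chi_{211}+Y_{12}\qquad\text{and}\qquad
\chi_{31}\chi_{22}=2\chi_{211}+2Y_{12}+[Y_{12},Y_{13}].\]

To see how (P2) produces long relations, let $p$ be odd, $l\ge2$ and
$n=pl-1$. The word $w=Y_{1,p-1}^l$ has $\gamma(w)=(p,\ldots,p)$ of weight
$n+1$. So it describes no path of $Q_n$, and (P2) says that $w=0$. In
$Q_{n,p}$, however, any $p$ parts equal to $1$ can serve as a part $p$, and
each factor $Y_{1,p-1}$ gives one such part back. After $l-1$ factors
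have been applied to the vertex $1^n$ there are still $p+l-2\ge p$ parts
equal to $1$. Hence $Q_{n,p}$ has a path of $l$ edges of kind $(1,p-1)$
ending at $1^n$, and this path is zero in $\gr k\Sigma_n$.

\end{document}
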